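\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[description]{font=\normalfont\scshape}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{d}
\renewcommand{\phi}{\varphi}
\newcommand{\equivls}{\equiv^{\textup{Ls}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
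\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Kim-independence in positive logic via binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim-independence plays the part in NSOP$_1$ theories that forking independence plays in simple theories. Dobrowolski and Kamsma proved that, over existentially closed models of a thick positive NSOP$_1$ theory, it satisfies symmetry, the strong independence theorem, transitivity and local character, and they characterised it by a Kim-Pillay style theorem. We give a short self-contained proof of these results in full generality.

The assumption of NSOP$_1$ is used through a single lemma on finite binary trees. No indiscernible trees, tree Morley sequences or Skolem functions are needed. The strong independence theorem is obtained from plain amalgamation of types by counting, and transitivity is then a short consequence of it.
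\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By a theorem of Kim and Pillay \cite{KP97}, a short list of properties characterises both forking independence and the class of simple theories. Building on \cite{CR16}, Kaplan and Ramsey \cite{KR20} found the relation that takes over this role in the larger class of NSOP$_1$ theories: Kim-independence, written $\ind^K$. They showed that over models it is symmetric and satisfies the independence theorem. The strong independence theorem \cite{KrR18}, local character \cite{KRS19} and transitivity \cite{KR21} followed.

Positive logic \cite{BY03a} extends full first-order logic so as to cover, for example, hyperimaginaries and the existentially closed models of a theory without a model companion. In \cite{DK22} Dobrowolski and Kamsma established all the above results for thick positive theories. They develop a modelling theorem for s-indiscernible trees and apply it in five separate constructions. Their argument for the independence theorem had a gap, which they closed in \cite{DK24} using tree Morley sequences extracted from trees of transfinite height. These two papers together form the only complete proof that we know of.

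\textbf{Main results.} We give a simpler proof of the main results of \cite{DK22}, with the same hypotheses and conclusions. That is, in a thick NSOP$_1$ theory Kim-independence over existentially closed models satisfies invariance, existence, monotonicity, (strong) finite character and extension (Corollary \ref{cor:basic}), symmetry (Theorem \ref{thm:symmetry}), the strong independence theorem (Theorem \ref{thm:strong}), transitivity (Theorem \ref{thm:transitivity}) and local character (Lemma \ref{lem:local}). Conversely, a thick theory that carries such a relation is NSOP$_1$, and the relation is $\ind^K$ (Theorem \ref{thm:kim-pillay}). We quote only the general facts of positive logic recalled at the start of Section \ref{sec:preliminaries}.

\textbf{Challenges.} The proofs in \cite{DK22, DK24} make their trees indiscernible, and much of the work goes into ensuring that genericity, independence and Lascar strong types survive this. We never make a tree indiscernible. A branch in a binary tree determines two sequences: the nodes where it turns left and the nodes where it turns right. In an NSOP$_1$ theory consistency can be transferred from sequences of one kind to sequences of the other (Lemma \ref{lem:tree}). The proof is organised around this, as follows.
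\begin{enumerate}[label=(\arabic*)]
\item For Kim's lemma, symmetry and amalgamation of types we repeatedly join two conjugates of a finite tree by a new root.
\item When amalgamating we do not ask the amalgam to be independent of anything. All three independences in the strong independence theorem are recovered afterwards, by amalgamating Morley sequences and counting types.
\item Two of these independences say that the amalgam may be added to either side of an independent pair. Making both choices at every stage grows a binary tree, which shows that $\ind^K$-independent sequences witness Kim-dividing. Transitivity follows. This reverses the order of \cite{KR21}, where witnessing comes after transitivity.
\item In the Kim-Pillay style theorem we derive NSOP$_1$ directly from the axioms.
\end{enumerate}
As a result we also do without parallel-Morley sequences, Ls-dividing, long dividing, positive Skolemisation and the type-definability of Kim-independence and of Lascar equivalence.

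Several ingredients are not new. The proof of Lemma \ref{lem:tree} is the array argument of \cite{CR16} and \cite[Proposition 2.4]{KR20}. In full first-order logic the lemma is a variant of Mutchnik's criterion in terms of paths and descending combs \cite{Mut22}, see also \cite{KL22} and \cite[Appendix A]{Han23}. Mutchnik has also proved symmetry using only countable trees \cite[Section 3]{Mut23}. Our trees for symmetry and amalgamation are pared-down versions of those in \cite[Sections 5 and 6]{KR20}. Lascar-invariant types, and the use of saturated models to control Lascar strong types, are taken from \cite{DK22}. Further debts are recorded where they occur. We have not found the arguments in (2)--(4) in the literature, even for full first-order logic.

\textbf{Overview.} Section \ref{sec:preliminaries} fixes the setting and Section \ref{sec:trees} proves the tree lemma. Sections \ref{sec:invariant} and \ref{sec:kim-dividing} deal with Morley sequences and the basic properties of Kim-dividing. Symmetry, the independence theorem and transitivity are proved in Sections \ref{sec:symmetry}, \ref{sec:independence} and \ref{sec:transitivity}. Section \ref{sec:kim-pillay} contains local character and the Kim-Pillay style theorem.

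\section{Preliminaries}
\label{sec:preliminaries}
Let $T$ be a positive theory with the joint embedding property and let $\MM$ be its monster model. We count $|T|$ as infinite. Formulas are positive existential, and a \emph{model} is a small existentially closed submodel of $\MM$. The letters $M$ and $N$ denote models. Tuples are small but may be infinite, and we identify sets with tuples enumerating them. The type of a tuple is a maximal consistent set of formulas, and $a \equiv_B a'$ holds exactly when $a$ and $a'$ are conjugate under $\Aut(\MM/B)$. A formula, or a set of formulas, $\Sigma(x,y)$ is \emph{consistent along} $(b_i)_{i \in I}$ if $\bigcup_{i \in I} \Sigma(x,b_i)$ is realised in $\MM$.

For the first three items below see \cite{BY03a, PY18}. The last is \cite[Lemma 1.2]{BY03b}.
\begin{fact}
\label{fact:basics}
The following hold in every positive theory.
\begin{enumerate}
\item A small set of formulas that is finitely satisfiable in $\MM$ is realised in $\MM$.
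\item If $\not\models \phi(a)$ then $\models \psi(a)$ for some $\psi$ with $T \models \neg\exists x(\phi(x) \wedge \psi(x))$.
\item The union of a small chain of models is a model. Any set $A$ lies in a model of size at most $|A| + |T|$ and, for $\kappa \geq |A| + |T|$, in a $\kappa^+$-saturated model of size at most $2^\kappa$.
\item Let $(a_i)_{i < \lambda}$ be a sequence of $\kappa$-tuples, where $\lambda = \beth_{(2^{|T| + |A| + \kappa})^+}$. Then there is an $A$-indiscernible sequence $(b_i)_{i < \omega}$, every finite subsequence of which has the same type over $A$ as a subsequence of $(a_i)_{i < \lambda}$.
\end{enumerate}
\end{fact}

\begin{definition}[\cite{BY03c}]
The theory $T$ is \emph{thick} if indiscernibility of a sequence $(x_i)_{i < \omega}$ can be expressed by a set of formulas.
\end{definition}

\begin{definition}
Write $\dist_A(a,b) \leq 1$ if $a$ and $b$ are the first two terms of an infinite $A$-indiscernible sequence. The equivalence relation generated by this is equality of \emph{Lascar strong types} over $A$, written $\equivls_A$.

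Put $\lambda_T = \beth_{(2^{|T|})^+}$ and call a model \emph{rich} if it is $\lambda_T$-saturated. The groups $\Aut(\MM/N)$, for rich $N \supseteq A$, generate a normal subgroup $\Aut_f(\MM/A)$ of $\Aut(\MM/A)$.
\end{definition}
In a thick theory compactness shows that $\dist_A(x,y) \leq 1$ is type-definable over $A$, and that it can be checked on finite subtuples and finite subsets of $A$. The next lemma and its proof come from \cite[Sections 2 and 3]{DK22}.
\begin{lemma}
\label{lem:lascar}
If $T$ is thick then the classes of $\equivls_A$ are the orbits of $\Aut_f(\MM/A)$. In particular, their number is bounded in terms of $|A|$ and the length of the tuples.
\end{lemma}
\begin{proof}
Suppose $a, b$ start an $A$-indiscernible sequence. Stretch it, apply Fact \ref{fact:basics}(iv) over a rich model containing $A$, and conjugate over $A$. This gives a rich $N \supseteq A$ with $a \equiv_N b$.

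Conversely, let $N$ be rich and $a \equiv_N b$. We find $c$ with $\dist_N(c,a) \leq 1$ and $\dist_N(c,b) \leq 1$. By compactness it suffices to do this for finite $a, b$ and with distance taken over a finite $m \subseteq N$. Choose $(a_i)_{i < \lambda_T}$ in $N$ with $a_i \equiv_{m a_{<i}} a$. By Fact \ref{fact:basics}(iv) there are $i < j$ with $\dist_m(a_i,a_j) \leq 1$. As $a_i a_j \equiv_m a_i a \equiv_m a_i b$, we can take $c = a_i$.

For the bound, count types over a rich model given by Fact \ref{fact:basics}(iii).
\end{proof}

We write concatenation of binary sequences as juxtaposition, and $\eta \preceq \nu$ if $\eta$ is an initial segment of $\nu$. The following definition is the one used in \cite{DK22}, and is due to Haykazyan and Kirby \cite{HK21}.
\begin{definition}
\label{def:sop1}
The theory $T$ has \emph{SOP$_1$} if there are formulas $\phi(x,y)$, $\psi(y_1,y_2)$ and tuples $(a_\eta)_{\eta \in 2^{<\omega}}$ such that:
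\begin{enumerate}
\item $\phi$ is consistent along $(a_{\sigma|n})_{n < \omega}$ for each $\sigma \in 2^\omega$;
\item $\psi(y_1,y_2) \wedge \phi(x,y_1) \wedge \phi(x,y_2)$ is inconsistent with $T$;
\item $\models \psi(a_{\eta 1}, a_\nu)$ whenever $\eta 0 \preceq \nu$.
\end{enumerate}
Otherwise $T$ is \emph{NSOP$_1$}.
\end{definition}

\section{Binary trees}
\label{sec:trees}
\begin{definition}
A \emph{tree of height $\alpha$} is a family of tuples $E = (e_\eta)_{\eta \in 2^{<\alpha}}$. For a branch $\sigma \in 2^\alpha$ and $t \in \{0,1\}$, the \emph{$t$-sequence} of $\sigma$ is
\[
(e_{\sigma|i} : i < \alpha,\ \sigma(i) = t),
\]
listed by increasing $i$. We write $e_{\succeq \eta}$ for $(e_\nu)_{\nu \succeq \eta}$, and $(e; E_0, E_1)$ for the tree with root $e$ that continues as $E_t$ in direction $t$.

Let $\phi(x,y)$ and $\psi(y_1, \ldots, y_k)$ be formulas, possibly with parameters. We call $E$ a \emph{$(\phi,\psi)$-tree} if $\phi$ is consistent along every $1$-sequence and $\psi$ holds of every $k$-term subsequence of every $0$-sequence.
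\end{definition}

\begin{lemma}
\label{lem:stretch}
If there are $(\phi,\psi)$-trees of every finite height, then there are $(\phi,\psi)$-trees of every small height $\kappa$.
\end{lemma}
\begin{proof}
Being a $(\phi,\psi)$-tree is expressed by a set of formulas in variables $(y_\eta)_{\eta \in 2^{<\kappa}}$. Finitely many of these involve only a finite set $F \subseteq \kappa$ of levels. Take a $(\phi,\psi)$-tree $(e_\nu)$ of height $|F|$. For $\eta$ of length in $F$ interpret $y_\eta$ as $e_\nu$, where $\nu$ lists the digits of $\eta$ at positions in $F$. This satisfies the given formulas.
\end{proof}

\begin{remark}
\label{rem:walk}
We will twice use the following way of \emph{walking up} a tree of regular height $\kappa$. Given $\eta \in 2^{<\kappa}$ and an equivalence relation on tuples with fewer than $\kappa$ classes, pick $\alpha < \beta < \kappa$ such that $c = e_{\eta 0^\alpha}$ and $b = e_{\eta 0^\beta}$ are equivalent, and move to $\eta 0^\beta 1$. Any branch through this node has $c$ in its $0$-sequence and $b$ in its $1$-sequence. Repeat this $\lambda < \kappa$ times, taking unions at limits. The equivalence relation may depend on the earlier choices. We obtain pairs $(b_i, c_i)_{i < \lambda}$ such that, for a single branch, $(b_i)_{i < \lambda}$ is a subsequence of its $1$-sequence and $(c_i)_{i < \lambda}$ is a subsequence of its $0$-sequence.
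\end{remark}

\begin{lemma}[Tree lemma]
\label{lem:tree}
Suppose that $\psi(y_1, \ldots, y_k) \wedge \bigwedge_{i=1}^k \phi(x,y_i)$ is not realised in $\MM$ and that there are $(\phi,\psi)$-trees of every finite height. Then $T$ has SOP$_1$.
\end{lemma}
\begin{proof}
We may assume $y$ to be finite. Let $m$ be the parameters of $\phi$. Walking up a $(\phi,\psi)$-tree of height $(2^{\lambda_T})^+$ we find $(b_i,c_i)_{i < \lambda_T}$ such that $\phi$ is consistent along the $b_i$, is inconsistent along any $k$ of the $c_i$, and
\[
b_i \equiv_{m b_{<i} c_{<i}} c_i \quad \text{for all } i.
\]
By Fact \ref{fact:basics}(iv) there is an $m$-indiscernible sequence $(b_i,c_i)_{i < \omega}$ with the same three properties.

Let $s < k$ be maximal such that $\phi$ is consistent along $c_{<s} b_{\geq s}$. Then $\phi$ is inconsistent along $c_0, \ldots, c_s, b_{s+1}, \ldots, b_{s+l}$ for some $l \geq 1$. Cut $[s,\omega)$ into consecutive intervals $J_0, J_1, \ldots$ of length $l$. Let $u_j = (m, c_{<s}, (b_i)_{i \in J_j})$, and obtain $v_j$ from $u_j$ by replacing its last entry $b_i$ by $c_i$. Let $\chi(x,w)$ be the parameter-free formula such that $\chi(x,u_j)$ is the conjunction of the instances of $\phi$ at the $s + l$ entries following $m$. We have:
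\begin{enumerate}[label=(\alph*)]
\item $\chi$ is consistent along $(u_j)_{j < \omega}$.
\item For $j < j'$ the formula $\chi(x,v_j) \wedge \chi(x,u_{j'})$ is inconsistent and $v_j u_{j'} \equiv v_0 u_1$, by indiscernibility. So by Fact \ref{fact:basics}(ii) all these pairs satisfy a single formula $\theta(w_1,w_2)$ that contradicts $\chi(x,w_1) \wedge \chi(x,w_2)$ modulo $T$.
\item The tuples $v_j$, $u_j$ and $u_{j+1}$ have the same type over $u_{<j} v_{<j}$.
\end{enumerate}
For $n \geq 1$ use (c) to choose an automorphism $f_n$ that fixes $u_{<2n} v_{<2n}$ and sends $u_{2n+1}$ to $v_{2n}$. For $\eta = (t_1, \ldots, t_n) \in 2^n$ put
\[
f_\eta = f_1^{t_1} \circ \dots \circ f_n^{t_n}, \qquad a_\eta = f_\eta(u_{2n+1}).
\]
If $\eta \preceq \nu$ then $f_\nu$ agrees with $f_\eta$ on $u_{\leq 2n+1} v_{\leq 2n+1}$. So $f_\nu$ maps $u_1, u_3, \ldots, u_{2|\nu|+1}$ to $(a_\eta)_{\eta \preceq \nu}$, and by (a) the formula $\chi$ is consistent along each branch. If $\eta 0 \preceq \nu$, with $\eta 0$ of length $n$, then $a_{\eta 1} = f_{\eta 0}(v_{2n}) = f_\nu(v_{2n})$ and $a_\nu = f_\nu(u_{2|\nu|+1})$. Hence $\models \theta(a_{\eta 1}, a_\nu)$ by (b). So $\chi$ and $\theta$ witness SOP$_1$.
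\end{proof}

\begin{corollary}
\label{cor:transfer}
Let $T$ be NSOP$_1$, let $\Sigma(x,y)$ be a set of formulas over $M$ and let $(c_i)_{i < \omega}$ be $M$-indiscernible. Suppose there are trees of every finite height in which $\Sigma$ is consistent along each $1$-sequence, and each $0$-sequence has the type over $M$ of an initial segment of $(c_i)_{i < \omega}$. Then $\Sigma$ is consistent along $(c_i)_{i < \omega}$. The same holds if all $0$-sequences are read in reverse.
\end{corollary}
\begin{proof}
Otherwise some finite conjunction $\phi$ from $\Sigma$ is inconsistent along some $c_{<k}$, and by Fact \ref{fact:basics}(ii) this is forced by some $\psi \in \tp(c_{<k}/M)$. The given trees are $(\phi,\psi)$-trees, after reversing the variables of $\psi$ in the second case. This contradicts Lemma \ref{lem:tree}.
\end{proof}

\section{Global Lascar-invariant types}
\label{sec:invariant}
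This section is a condensed account of what we need from \cite[Section 3]{DK22}.
\begin{convention}
From now on $T$ is thick. Given a base model $M$ we write $G$ for $\Aut_f(\MM/M)$ and $\sim$ for $\equivls_M$. A tuple is \emph{large} if it contains a rich model that contains $M$.
\end{convention}

\begin{lemma}
\label{lem:large}
If $b$ is large, $b' \sim b$ and $a'b' \equiv_M ab$, then $a'b' \sim ab$.
\end{lemma}
\begin{proof}
After applying an element of $G$ we have $b' = b$. Any automorphism fixing $b$ lies in $G$.
\end{proof}

\begin{definition}
A global type, that is a type over $\MM$, is \emph{Ls-invariant} (over $M$) if it is fixed by $G$. We write $a \ind^{iLs}_M b$ if $\tp(a/Mb)$ extends to such a type.
\end{definition}
In \cite{DK22} one asks instead that $b \sim b'$ implies $\alpha b \sim \alpha b'$, where $\alpha$ realises the type in a bigger monster. This is equivalent: if the type is fixed by $G$ and $b \equiv_N b'$ with $N \supseteq M$ rich, then $\alpha b \equiv_N \alpha b'$.

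\begin{lemma}
\label{lem:invariant-exists}
Any set of formulas $\pi(x)$ that is finitely satisfiable in $M$ extends to a global Ls-invariant type. In particular, this applies to every type over $M$.
\end{lemma}
\begin{proof}
For all $c, c'$ with $\dist_M(c,c') \leq 1$, add to $\pi$ the formulas expressing $\dist_M(xc,xc') \leq 1$. Tuples from $M$ satisfy all the new formulas, so the resulting set extends to a global type. That type contains $\phi(x,c)$ if and only if it contains $\phi(x,c')$, for all such $c, c'$. By Lemma \ref{lem:lascar} it is fixed by $G$. Types over $M$ are finitely satisfiable in $M$ because $M$ is existentially closed.
\end{proof}

\begin{definition}
Let $q$ be a global Ls-invariant type. A tuple is \emph{$q$-generic over $B$} if it realises $q|_N$ for some rich $N \supseteq MB$. A \emph{Morley sequence} in $q$ (over $M$) is a sequence $(b_i)_{i < \alpha}$ in which each $b_i$ is $q$-generic over $b_{<i}$.
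\end{definition}
If $a$ is $q$-generic over $B$ and $f \in \Aut(\MM/M)$, then $f(q)$ is Ls-invariant and $f(a)$ is $f(q)$-generic over $f(B)$. So conjugates over $M$ of Morley sequences are Morley sequences, and elements of $G$ preserve $q$-genericity.

\begin{lemma}
\label{lem:unique}
If $a$ is $q$-generic over $B$, $a'$ is $q$-generic over $B'$ and $B \sim B'$, then $aB \sim a'B'$.
\end{lemma}
\begin{proof}
After applying an element of $G$ we have $B = B'$. Let $N$ and $N'$ witness genericity of $a$ and $a'$, and let $a'' \models q|_{NN'}$. Then $aB \equiv_N a''B \equiv_{N'} a'B$.
\end{proof}
By induction, Morley sequences in $q$ of the same finite length are $\sim$-equivalent. Subsequences of Morley sequences are Morley sequences. Hence Morley sequences in $q$ are $M$-indiscernible, and their type over $M$ depends only on $q$ and their length. The Morley sequences in $q$ as defined in \cite{DK22} satisfy $b_i \equivls_{Mb_{<i}} \alpha$ for $\alpha \models q$. So they are Morley sequences in the present sense, and the two definitions give the same types over $M$.

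All $q$-generic tuples lie in one $\sim$-class. If this is the class of $b$, we call $q$ an Ls-invariant type \emph{for $b$}. Every global Ls-invariant extension of $\tp(b/M)$ has a conjugate over $M$ that is a type for $b$: move a generic tuple to $b$. In particular, by Lemma \ref{lem:invariant-exists}, there is an Ls-invariant type for any $b$.

\section{Kim-dividing}
\label{sec:kim-dividing}
\begin{definition}
Let $\Sigma(x,y)$ be a set of formulas over $M$. Then $\Sigma(x,b)$ \emph{Kim-divides} (over $M$) if $\Sigma$ is inconsistent along some infinite Morley sequence of realisations of $\tp(b/M)$. If $\tp(a/Mb)$ does not Kim-divide over $M$ we write $a \ind^K_M b$.

For any relation $\ind$, a sequence $(b_i)$ is \emph{$\ind_M$-independent} if $b_i \ind_M b_{<i}$ for all $i$.
\end{definition}

\begin{remark}
\label{rem:invariant}
By conjugating, the Morley sequence in this definition can be taken to have its terms $\sim b$. If $a \ind^{iLs}_M b$ then $p(x,y) = \tp(ab/M)$ is consistent along any sequence of tuples $b_i \sim b$, because an Ls-invariant extension of $p(x,b)$ contains every $p(x,b_i)$. So $a \ind^{iLs}_M b$ implies $a \ind^K_M b$. In particular, Morley sequences are $\ind^K_M$-independent.
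\end{remark}

\begin{convention}
From here to the end of Section \ref{sec:transitivity} the theory $T$ is also NSOP$_1$.
\end{convention}

\begin{proposition}[Kim's lemma]
\label{prop:kim}
If a set of formulas $\Sigma(x,y)$ over $M$ is consistent along one infinite Morley sequence of realisations of $\tp(b/M)$, then it is consistent along all of them.
\end{proposition}
\begin{proof}
Let $q_0$ and $q_1$ be Ls-invariant types for $b$, and suppose that $\Sigma$ is consistent along Morley sequences in $q_1$. It suffices to prove the same for $q_0$.

We build trees of every finite height in which $e_\eta$ is $q_t$-generic over $e_{\succeq \eta t}$ for all $\eta$ and $t$, starting from the empty tree. Given such a tree $E$, for $t = 0,1$ take a $q_t$-generic tuple over $E$ and send it to $b$ by some $g_t \in G$. The next tree is $(b; g_0 E, g_1 E)$. In these trees each $t$-sequence, read in reverse, is a Morley sequence in $q_t$. Now apply Corollary \ref{cor:transfer}.
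\end{proof}

\begin{lemma}
\label{lem:basic}
The following hold over any model $M$.
\begin{enumerate}
\item Whether $\Sigma(x,b)$ Kim-divides is unaffected by adding unused parameters to $b$. It Kim-divides if and only if one of its finite subsets does.
\item If infinitely many terms of a Morley sequence $(b_j)$ have the same type over $Ma$ as $b_i$, then $a \ind^K_M b_i$. Such an $i$ exists if the sequence is \emph{long}, meaning that its length has cardinality greater than $2^{|T| + |Mab_0|}$.
\item A set of formulas over $MB$ does not Kim-divide if and only if it has a realisation $a$ with $a \ind^K_M B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A Morley sequence for $bc$ restricts to a Morley sequence for $b$, so the first claim follows from Kim's lemma. The second is compactness.

(ii) Apply Kim's lemma to the subsequence formed by those terms. The second claim is the pigeonhole principle.

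(iii) Suppose $\Sigma(x,B)$ does not Kim-divide. Let $a$ realise $\Sigma$ along a long Morley sequence $(B_i)$ for $B$. By (ii) we have $a \ind^K_M B_i$ for some $i$. Now move $B_i$ to $B$ over $M$. The converse follows from (i).
\end{proof}

\begin{corollary}
\label{cor:basic}
Kim-independence is invariant under automorphisms and has the following properties.
\begin{enumerate}
\item Existence and monotonicity: $a \ind^K_M M$, and $aa' \ind^K_M bb'$ implies $a \ind^K_M b$.
\item Strong finite character: if $a \ind^K_M b$ fails then it fails for all realisations of some formula in $\tp(a/Mb)$. It also fails for a finite subtuple of $b$.
\item Extension: if $a \ind^K_M b$ then for any $c$ there is $a' \equivls_{Mb} a$ with $a' \ind^K_M bc$. Equivalently, there is $c' \equivls_{Mb} c$ with $a \ind^K_M bc'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Invariance is clear, and existence holds because Morley sequences for $M$ are constant. Monotonicity and (ii) follow from Lemma \ref{lem:basic}(i). For (iii), Lemma \ref{lem:basic}(iii) and an automorphism over $Mb$ give a rich $N \supseteq Mb$ with $a \ind^K_M N$. A second application gives $a' \equiv_N a$ with $a' \ind^K_M Nc$.
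\end{proof}

\begin{lemma}[Chain condition]
\label{lem:chain}
If $\Sigma(x,b)$ does not Kim-divide and $(b_i)_{i < \alpha}$ is a Morley sequence of realisations of $\tp(b/M)$, then $\bigcup_{i < \alpha} \Sigma(x,b_i)$ does not Kim-divide.
\end{lemma}
\begin{proof}
This is the usual argument with tensor powers \cite{KR20, DK22}. By Lemma \ref{lem:basic}(i) we may assume that $\alpha = k$ is finite. Say the sequence is Morley in $q$. Call $c_{<k}$ a \emph{block over $B$} if each $c_i$ is $q$-generic over $Bc_{<i}$. By Lemma \ref{lem:unique} the $\sim$-class of $Bc_{<k}$ then depends only on that of $B$. So, as $B$ varies, the types over $MB$ of blocks over $B$ unite to a global Ls-invariant type $r \supseteq \tp(b_{<k}/M)$.

Choose $\omega$ many blocks, each over a rich model containing $M$ and the earlier blocks. They form a Morley sequence in $r$, and their concatenation is a Morley sequence in $q$. So $\bigcup_{i < k} \Sigma(x,y_i)$ is consistent along a Morley sequence in $r$, and we conclude by Kim's lemma.
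\end{proof}

The next lemma provides the inductive step for our next two trees. The choice of $q$ is that of \cite[Lemma 6.3]{DK22}.
\begin{lemma}[Doubling]
\label{lem:doubling}
For any tuple $a$ and infinite cardinal $\lambda$ there is an Ls-invariant type $q$ for $a$ with the following property. Suppose that $e \sim a$, that $|D| \leq \lambda$, and that $\Sigma(x)$ is a set of formulas over $MD$ that does not Kim-divide. Then there is $g \in G$ such that $e$ is $q$-generic over $gD$ and $\Sigma \cup g\Sigma$ does not Kim-divide.
\end{lemma}
We call such a $q$ a \emph{$\lambda$-doubling type} for $a$.
\begin{proof}
There are boundedly many $\sim$-classes of tuples $aD$ with $|D| \leq \lambda$. So there is a tuple $d$ such that every such $D$ is mapped into $d$ by an element of $G$ fixing $a$. Let $Q$ be an Ls-invariant type for $ad$, and let $q$ be its restriction to the variables for $a$.

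Given $e$ and $D$, there is $d' \supseteq D$ with $ed' \sim ad$. Take a Morley sequence $e_0d_0, e_1d_1$ in $Q$. Moving it by $G$ we may assume $e_1d_1 = ed'$. Let $g \in G$ send $e_1d_1$ to $e_0d_0$. Then $e$ is $q$-generic over $d_0 \supseteq gD$, and $\Sigma \cup g\Sigma$ does not Kim-divide by the chain condition.
\end{proof}

\section{Symmetry}
\label{sec:symmetry}
\begin{theorem}[Symmetry]
\label{thm:symmetry}
If $a \ind^K_M b$ then $b \ind^K_M a$.
\end{theorem}
\begin{proof}
By extension and monotonicity we may assume that $b$ is large. Put $p(x,y) = \tp(ab/M)$ and let $q$ be an $(|ab| + \aleph_0)$-doubling type for $a$. For every finite height we construct a tree $E$ and a finite non-empty set $L$ of tuples $\sim b$ such that:
\begin{enumerate}[label=(\arabic*)]
\item each $e_\eta$ is $q$-generic over $e_{\succeq \eta 0}$;
\item for each $1$-sequence there is $b' \in L$ with $\models p(e,b')$ for all its terms $e$;
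\item $\Sigma_L(x) = \bigcup_{b' \in L} p(x,b')$ does not Kim-divide.
\end{enumerate}
Start with the empty tree and $L = \{b\}$. Given $E$ and $L$, let $e$ realise $\Sigma_L$. Then $e \sim a$ by Lemma \ref{lem:large}. By doubling there is $g \in G$ such that $e$ is $q$-generic over $gE$ and $\Sigma_L \cup g\Sigma_L$ does not Kim-divide. The tree $(e; gE, E)$ and the set $L \cup gL$ satisfy (1) and (3). They satisfy (2) because a $1$-sequence of the new tree is either a $1$-sequence of $gE$, or $e$ followed by a $1$-sequence of $E$.

By (1) the $0$-sequences, read in reverse, are Morley sequences in $q$. So by (2) and Corollary \ref{cor:transfer} the set $\bigcup_{i < \omega} p(a_i,y)$ is consistent, for $(a_i)_{i < \omega}$ a Morley sequence in $q$. Kim's lemma gives $b \ind^K_M a$.
\end{proof}

\section{Independence theorem}
\label{sec:independence}
We first treat the case where one side is generic over the other, following the idea of \cite[Proposition 6.1]{KR20}.
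\begin{lemma}[Weak independence theorem]
\label{lem:weak}
Let $a$ and $c$ be large with $a \ind^K_M c$, and let $q$ be a $\lambda$-doubling type for $c$, where $\lambda \geq |c|$. Suppose that $a' \sim a$ and $a' \ind^K_M D$, where $|D| \leq \lambda$, and let $c^*$ be $q$-generic over $D$. Then there is $a'' \sim a$ with $a'' \equiv_{MD} a'$, $a''c^* \equiv_M ac$ and $a'' \ind^K_M Dc^*$.
\end{lemma}
\begin{proof}
Put $p(x,y) = \tp(a'D/M)$ and $r(x,z) = \tp(ac/M)$. Let $(a_i)$ be a sufficiently long Morley sequence with terms $\sim a$. By symmetry there are $D'$ and $c'$ such that $\models p(a_i,D')$ and $\models r(a_i,c')$ for all $i$. Lemma \ref{lem:large} gives $D' \sim D$ and $c' \sim c$. By Lemma \ref{lem:basic}(ii) and symmetry we have $a_i \ind^K_M D'c'$ for some $i$. So $\Sigma = p(x,D') \cup r(x,c')$ does not Kim-divide.

By doubling there is $g \in G$ such that $c'$ is $q$-generic over $gD'$ and the subset $p(x,gD') \cup r(x,c')$ of $\Sigma \cup g\Sigma$ does not Kim-divide. By Lemma \ref{lem:unique} we have $(gD')c' \sim Dc^*$. Hence $p(x,D) \cup r(x,c^*)$ has a realisation $a'' \ind^K_M Dc^*$. Finally, $a'' \sim a$ by Lemma \ref{lem:large}, since $c^* \sim c$.
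\end{proof}

\begin{proposition}[Amalgamation]
\label{prop:amalgamation}
Let $a$, $b$ and $c$ be large. If $a \sim a'$, $a \ind^K_M b$, $a' \ind^K_M c$ and $b \ind^K_M c$, then $\tp(a/Mb) \cup \tp(a'/Mc)$ is consistent.
\end{proposition}
\begin{proof}
Put $p(x,y) = \tp(ab/M)$, $p'(x,z) = \tp(a'c/M)$ and $r(y,z) = \tp(bc/M)$. Let $q_b$ and $q_c$ be $(|bc| + \aleph_0)$-doubling types for $b$ and $c$. We construct trees $E$ of every finite height $n \geq 1$, whose nodes are pairs $e_\eta = (b_\eta, c_\eta)$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $b_\eta$ is $q_b$-generic over $e_{\succeq \eta 1}$, and $c_\eta$ is $q_c$-generic over $b_\eta e_{\succeq \eta 1}$;
\item $\models r(b_\eta, c_\nu)$ whenever $\eta 0 \preceq \nu$;
\item $\Sigma_E(y) = \bigcup_\nu r(y,c_\nu)$ does not Kim-divide.
\end{enumerate}
Note that each $c_\nu \sim c$, so every realisation of $\Sigma_E$ is $\sim b$ by Lemma \ref{lem:large}.

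For $n = 1$ any pair satisfying (1) will do, because $b \ind^K_M c$. Given $E$, let $b^*$ realise $\Sigma_E$. By doubling there is $g \in G$ such that $b^*$ is $q_b$-generic over $gE$ and $\Sigma_E \cup \Sigma_{gE}$ does not Kim-divide. Let $D$ consist of $b^*$, $E$ and $gE$, and let $c^*$ be $q_c$-generic over $D$. Then the tree
\[
((b^*,c^*); E, gE)
\]
satisfies (1) and (2). For (3), realise $\Sigma_E \cup \Sigma_{gE}$ by some $b' \ind^K_M D$. Lemma \ref{lem:weak}, applied to $b \ind^K_M c$ and $b' \ind^K_M D$, gives a realisation of $\Sigma_E \cup \Sigma_{gE} \cup r(y,c^*)$ that is Kim-independent from $Dc^*$. This completes the construction.

Read in reverse, a $1$-sequence gives a list $b_1, c_1, b_2, c_2, \ldots$ in which, by (1), each entry is $q_b$-generic or $q_c$-generic over the preceding ones. Start from $a \ind^K_M \emptyset$ and apply Lemma \ref{lem:weak} once for each entry, using $a \ind^K_M b$ and $a' \ind^K_M c$ in turn. This shows that $p(x,y) \cup p'(x,z)$ is consistent along every $1$-sequence.

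Suppose that $p(x,b) \cup p'(x,c)$ is inconsistent. Then so is $p(x,y) \cup p'(x,z) \cup r(y,z)$, and there are $\phi \in p$, $\phi' \in p'$ and $\psi \in r$ whose conjunction is not realised. Put
\[
\Phi(x,yz) = \phi(x,y) \wedge \phi'(x,z), \qquad \Psi(y_1z_1, y_2z_2) = \psi(y_1,z_2).
\]
Then $\Psi(y_1z_1,y_2z_2) \wedge \Phi(x,y_1z_1) \wedge \Phi(x,y_2z_2)$ is not realised. By (2) and the previous paragraph our trees are $(\Phi,\Psi)$-trees, contradicting Lemma \ref{lem:tree}.
\end{proof}

To make the amalgam independent we apply this proposition to Morley sequences in place of single tuples.
\begin{lemma}
\label{lem:grid}
Let $a$ and $b$ be large with $a \ind^K_M b$. Let $\bar{a} = (a_i)$ and $\bar{b} = (b_j)$ be infinite Morley sequences with terms $\sim a$ and $\sim b$ respectively. Then there is $\bar{a}' \sim \bar{a}$ such that $\bar{a}' \ind^K_M \bar{b}$ and $a'_i b_j \equiv_M ab$ for all $i, j$.
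\end{lemma}
\begin{proof}
By symmetry and the chain condition there is $b^* \ind^K_M \bar{a}$ with $a_i b^* \equiv_M ab$ for all $i$. For the same reasons there is then $\bar{a}' \ind^K_M \bar{b}$ with $\bar{a}' b_j \equiv_M \bar{a} b^*$ for all $j$. Lemma \ref{lem:large} gives first $b^* \sim b$ and then $\bar{a}' \sim \bar{a}$.
\end{proof}

\begin{theorem}[Strong independence theorem]
\label{thm:strong}
Let $a \equivls_M a'$, $a \ind^K_M b$, $a' \ind^K_M c$ and $b \ind^K_M c$. Then there is $a''$ with $a'' \equivls_{Mb} a$ and $a'' \equivls_{Mc} a'$ such that $a'' \ind^K_M bc$, $b \ind^K_M a''c$ and $c \ind^K_M a''b$.
\end{theorem}
\begin{proof}
We first enlarge the tuples, using extension and symmetry. Choose rich models $\hat{b} \supseteq Mb$ and $\hat{c} \supseteq Mc$ with $\hat{b} \ind^K_M \hat{c}$. Move $a$ and $a'$ within their Lascar strong types over $Mb$ and $Mc$ respectively, so that $a \ind^K_M \hat{b}$ and $a' \ind^K_M \hat{c}$. Take large $d, d'$ with $ad \sim a'd'$. Move them within their Lascar strong types over $Ma$ and $Ma'$ respectively, so that $ad \ind^K_M \hat{b}$ and $a'd' \ind^K_M \hat{c}$. Types over $\hat{b}$ and $\hat{c}$ determine Lascar strong types over $Mb$ and $Mc$. So we may assume that $a, b, c$ are large, and it is enough to obtain $a'' \equiv_{Mb} a$ and $a'' \equiv_{Mc} a'$ together with the three independences.

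Put $\mu = 2^{|T| + |Mabc|}$. Take Morley sequences $\bar{a}$, $\bar{b}$, $\bar{c}$ of lengths $\mu^+$, $\mu^{++}$, $\mu^{+++}$, with terms $\sim a$, $\sim b$, $\sim c$ respectively. By Lemma \ref{lem:grid} we may assume that $\bar{b} \ind^K_M \bar{c}$ and $b_jc_k \equiv_M bc$ for all $j, k$. Applying that lemma to $a \ind^K_M b$ and to $a' \ind^K_M c$ gives two sequences $\sim \bar{a}$, one independent from $\bar{b}$ and one from $\bar{c}$. Amalgamate their types over $M\bar{b}$ and $M\bar{c}$ by Proposition \ref{prop:amalgamation}, and call a realisation $\bar{a}$ again. It is still a Morley sequence, and for all $i, j, k$ we have
\[
a_i b_j \equiv_M ab, \qquad a_i c_k \equiv_M a'c, \qquad b_j c_k \equiv_M bc.
\]

We finish with a counting argument that goes back to Sierpi\'nski and Kuratowski, see \cite{Kur51}. Colour the point $(i,j,k)$ by $\tp(a_ib_jc_k/M)$, so there are at most $\mu$ colours. A \emph{line} is obtained by fixing two coordinates. Call a point \emph{rare} on a line through it if its colour occurs only finitely often on that line. Each line has at most $\mu$ rare points. So we can choose, in this order:
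\begin{itemize}
\item $k$ such that for no $i, j$ is $(i,j,k)$ rare on $(i,j,*)$, as this excludes at most $\mu^{++}$ values;
\item $j$ such that for no $i$ is $(i,j,k)$ rare on $(i,*,k)$, as this excludes at most $\mu^+$ values;
\item $i$ such that $(i,j,k)$ is not rare on $(*,j,k)$, as this excludes at most $\mu$ values.
\end{itemize}
By Lemma \ref{lem:basic}(ii) and symmetry, each of $a_i$, $b_j$, $c_k$ is Kim-independent over $M$ from the other two. Move $b_jc_k$ to $bc$ over $M$, and let $a''$ be the image of $a_i$.
\end{proof}

In particular $\ind^K$ has the following property of a relation $\ind$.
\begin{description}
\item[Independence Theorem] whenever $a \sim a'$, $a \ind_M b$, $a' \ind_M c$ and $b \ind_M c$, some $a'' \ind_M bc$ satisfies $a''b \sim ab$ and $a''c \sim a'c$.
\end{description}
We record its standard consequence, whose proof does not use NSOP$_1$.
\begin{lemma}
\label{lem:along}
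Let $\ind$ be invariant and monotone and satisfy \textsc{Independence Theorem}. If $a \ind_M b$ then $\tp(ab/M)$ is consistent along every $\ind_M$-independent sequence with terms $\sim b$.
\end{lemma}
\begin{proof}
By compactness and monotonicity it suffices to consider finite sequences $b_0, b_1, \ldots$. Choose $a'_n$ with $a'_n b_n \sim ab$. We find $a_n \ind_M b_{\leq n}$ with $a_n b_i \sim ab$ for all $i \leq n$. Put $a_0 = a'_0$, and obtain $a_{n+1}$ by applying \textsc{Independence Theorem} to $a'_{n+1} \ind_M b_{n+1}$, $a_n \ind_M b_{\leq n}$ and $b_{n+1} \ind_M b_{\leq n}$.
\end{proof}

\section{Transitivity}
\label{sec:transitivity}
For indiscernible sequences in full first-order logic the next result is \cite[Theorem 5.1]{KR21}.
\begin{proposition}[Witnessing]
\label{prop:witnessing}
Let $(b_i)_{i < \omega}$ be $\ind^K_M$-independent with terms $\sim b$. If a set of formulas $\Sigma(x,y)$ over $M$ is consistent along $(b_i)_{i < \omega}$, then $\Sigma(x,b)$ does not Kim-divide over $M$.
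\end{proposition}
\begin{proof}
Let $(c_i)_{i < \omega}$ be a Morley sequence with terms $\sim b$. It is $\ind^K_M$-independent by Remark \ref{rem:invariant}. We grow a tree $(e_\eta)_{\eta \in 2^{<\omega}}$ from the root. Write $B_\eta$ and $C_\eta$ for the $1$-sequence and the $0$-sequence of $\eta$, which involve only nodes strictly below $\eta$. If they have lengths $m$ and $n$ we require
\[
B_\eta \sim b_{<m}, \qquad C_\eta \sim c_{<n}, \qquad B_\eta \ind\nolimits^K_M C_\eta.
\]
This is trivial for $\eta = \emptyset$. Suppose it holds for $\eta$. Choose $e'$ and $e''$ with $B_\eta e' \sim b_{\leq m}$ and $C_\eta e'' \sim c_{\leq n}$. Then $e' \sim e''$, $e' \ind^K_M B_\eta$ and $e'' \ind^K_M C_\eta$. The strong independence theorem and symmetry give $e_\eta$ with
\[
B_\eta e_\eta \sim b_{\leq m}, \qquad C_\eta e_\eta \sim c_{\leq n}, \qquad B_\eta e_\eta \ind\nolimits^K_M C_\eta, \qquad B_\eta \ind\nolimits^K_M C_\eta e_\eta.
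\]
These are exactly the requirements for $\eta 1$ and $\eta 0$.

By Corollary \ref{cor:transfer} the set $\Sigma$ is consistent along $(c_i)_{i < \omega}$, and we conclude by Kim's lemma.
\end{proof}

As in \cite{KR21}, we obtain transitivity from a sequence that is independent over both bases. Because we already have witnessing, the sequence needs no further properties.
\begin{theorem}[Transitivity]
\label{thm:transitivity}
Let $M \subseteq N$. If $a \ind^K_M N$ and $a \ind^K_N c$, then $a \ind^K_M Nc$.
\end{theorem}
\begin{proof}
We claim that for every $d$ there is $a' \equiv_N a$ with $a' \ind^K_M d$ and $a' \ind^K_N d$. Let $(d_i)$ be a long Morley sequence over $N$ of realisations of $\tp(d/N)$. By extension there is $a^* \equiv_N a$ that is Kim-independent over $M$ from the whole sequence. By Lemma \ref{lem:basic}(ii), applied over $N$, we also have $a^* \ind^K_N d_i$ for some $i$. Moving $d_i$ to $d$ over $N$ proves the claim.

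So there are arbitrarily long sequences of realisations of $\tp(a/N)$ that are both $\ind^K_M$-independent and $\ind^K_N$-independent. Passing to a subsequence and conjugating over $N$, we get such a sequence $(a_i)_{i < \omega}$ with $a_i \equivls_N a$, and hence $a_i \equivls_M a$, for all $i$. As $c \ind^K_N a$, Lemma \ref{lem:along} over $N$ gives $c'$ with $c'a_i \equiv_N ca$ for all $i$. So $Nc'a_i \equiv_M Nca$ for all $i$, and $Nc \ind^K_M a$ by Proposition \ref{prop:witnessing}. Symmetry finishes the proof.
\end{proof}

\section{Kim-Pillay style theorem}
\label{sec:kim-pillay}
We no longer assume that $T$ is NSOP$_1$.
\begin{theorem}
\label{thm:kim-pillay}
A thick theory $T$ is NSOP$_1$ if and only if some automorphism invariant relation $a \ind_M b$, between small sets and over models, has the following properties.
\begin{description}
\item[Finite Character] $a \ind_M b$ holds as soon as $a \ind_M b_0$ for each finite $b_0 \subseteq b$.
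\item[Existence] $a \ind_M M$ always holds.
\item[Monotonicity] $a \ind_M b$ passes to subsets of $a$ and of $b$.
\item[Symmetry] $a \ind_M b$ is equivalent to $b \ind_M a$.
\item[Local Character] if $N$ is the union of a continuous chain $(M_i)_{i < \kappa}$ of models of size less than $\kappa$, where $\kappa > |T|$ is regular, then each finite $a$ satisfies $a \ind_{M_i} N$ for some $i < \kappa$.
\item[Independence Theorem] as stated before Lemma \ref{lem:along}.
\item[Extension] given $a \ind_M b$ and $c$, some $a' \equiv_{Mb} a$ satisfies $a' \ind_M bc$.
\item[Transitivity] for $M \subseteq N$, if $a \ind_M N$ and $a \ind_N b$ then $a \ind_M Nb$.
\end{description}
Any such relation is equal to $\ind^K$.
\end{theorem}
For $\ind^K$ only local character remains to be checked. We use Simon's argument with heirs from \cite[Section 3.1]{KRS19}.
\begin{lemma}[Local character]
\label{lem:local}
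If $T$ is thick and NSOP$_1$ then $\ind^K$ satisfies \textsc{Local Character}.
\end{lemma}
\begin{proof}
For each $i$ there are fewer than $\kappa$ formulas over $M_i a$. So there is $i < i' < \kappa$ such that all those realised in $N$ are realised in $M_{i'}$. Iterate this $\omega$ times and let $j < \kappa$ be the supremum. Then $\tp(N/M_j a)$ is finitely satisfiable in $M_j$. Lemma \ref{lem:invariant-exists} and Remark \ref{rem:invariant} give $N \ind^K_{M_j} a$, and we apply symmetry.
\end{proof}

The use of a chain of models in the next lemma follows \cite[Section 9]{DK22}, which builds on \cite{Kam20, CKR23}.
\begin{lemma}
\label{lem:test}
Let $\ind$ be as in Theorem \ref{thm:kim-pillay} and let $b$ be finite. There is an $\ind_M$-independent sequence $(b_i)_{i < \kappa}$ with terms $\sim b$ such that, for finite $a$, if $\tp(ab/M)$ is consistent along $(b_i)_{i < \kappa}$ then $a \ind_M b$.
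\end{lemma}
\begin{proof}
By \textsc{Existence}, \textsc{Extension} and invariance there is a rich $N \supseteq M$ with $b \ind_M N$. Put $\kappa = (|M| + |T|)^+$. Using \textsc{Extension} and \textsc{Monotonicity}, build a continuous chain $(M_i)_{i < \kappa}$ of models of size less than $\kappa$, with $M_0 = M$, and tuples $b_i \in M_{i+1}$ such that $b_i \equiv_N b$ and $b_i \ind_M M_i$.

Suppose that $a'b_i \equiv_M ab$ for all $i$. By \textsc{Local Character}, \textsc{Monotonicity} and \textsc{Symmetry} we have $b_i \ind_{M_i} a'$ for some $i$. Then $b_i \ind_M M_i a'$ by \textsc{Transitivity}. So $a' \ind_M b_i$, and hence $a \ind_M b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kim-pillay}]
If $T$ is NSOP$_1$ then we have shown that $\ind^K$ is such a relation. Conversely, let $\ind$ have the listed properties. We use \textsc{Monotonicity} and \textsc{Symmetry} without mention. By \textsc{Finite Character}, to prove $a \ind_M b$ it is enough to do so for finite subtuples of $a$ and $b$.

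\textbf{The implication $a \ind^{iLs}_M b \implies a \ind_M b$.} We may assume $a$ and $b$ to be finite. By Remark \ref{rem:invariant} the type $\tp(ab/M)$ is consistent along the sequence from Lemma \ref{lem:test}.

\textbf{The implication $a \ind_M b \implies a \ind^K_M b$.} By the previous step every Morley sequence with terms $\sim b$ is $\ind_M$-independent. So $\tp(ab/M)$ is consistent along it by Lemma \ref{lem:along}.

\textbf{There is no SOP$_1$.} Suppose that $\phi$, $\psi$ and $(a_\eta)$ are as in Definition \ref{def:sop1}. Setting $e_\eta = a_{\eta 1}$ gives $(\phi,\psi)$-trees of every finite height, and so of every height by Lemma \ref{lem:stretch}. Put $\kappa = |T|^+$. Walk up a sufficiently tall such tree for $\kappa$ steps, as in Remark \ref{rem:walk}. Along the way build a continuous chain $(M_i)_{i < \kappa}$ of models of size at most $|T|$, using $\equivls_{M_i}$ as the equivalence relation at step $i$ and putting $b_i, c_i$ into $M_{i+1}$. Thus $b_i \equivls_{M_i} c_i$, and some finite $a$ satisfies $\phi(a,b_i)$ for all $i$. For $i < j$ we have $\models \psi(c_i,c_j)$ and $c_i \in M_j$, so $\models \psi(c_i,b_j)$.

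Let $N = \bigcup_{i < \kappa} M_i$. The set $\{\phi(a,y)\} \cup \{\psi(c_i,y) : i < \kappa\}$ is finitely satisfiable in $N$, by the $b_j$. By Lemma \ref{lem:invariant-exists} it has a realisation $b \ind^{iLs}_N a$, so $a \ind_N b$ by the first step. \textsc{Local Character} gives $i$ with $ab \ind_{M_i} N$. Then $b_i \ind_{M_i} a$ and $c_i \ind_{M_i} b$, while $a \ind_{M_i} b$ by \textsc{Transitivity}. So \textsc{Independence Theorem} yields $e$ with $ea \equiv b_i a$ and $eb \equiv c_i b$. But then $\models \psi(e,b) \wedge \phi(a,e) \wedge \phi(a,b)$, contradicting Definition \ref{def:sop1}(ii).

\textbf{The implication $a \ind^K_M b \implies a \ind_M b$.} Again we may assume $a$ and $b$ to be finite. The sequence from Lemma \ref{lem:test} is $\ind^K_M$-independent by the second step. Since $T$ is NSOP$_1$, Lemma \ref{lem:along} applies to $\ind^K$ and shows that $\tp(ab/M)$ is consistent along this sequence. Hence $a \ind_M b$.
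\end{proof}

\end{document}
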